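\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mean}{Mean}
\DeclareMathOperator{\LMean}{LMean}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\Agg}{\mathrm{Agg}[\mathrm{Mean},\mathrm{LMean},\mathrm{Sup}]}
\newcommand{\FeatSp}{\mathsf{FeatSp}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
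\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{A Short Proof of the Convergence Laws\\ for First-Order Logic with Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adam-Day, Benedikt and Larrauri studied a real-valued logic that adds global and local averaging to first-order logic. They proved that on \ER\ graphs with random node features its closed terms converge in probability when the edge probability is constant, and in distribution when it is $c/n$. We give a short, self-contained proof of both laws. Instead of constructing the limit of a term, we compare its values on two finite graphs. In the sparse case the comparison uses a finite system of local types that composes exactly, despite the averages and the real-valued features.
\end{abstract}

\section{Introduction}\label{sec:intro}

The probability that a random graph satisfies a given first-order sentence often has a limit. For \ER\ graphs with constant edge probability the limit is $0$ or $1$ \cite{Fag76,GKLT69}. For edge probability $c/n$ it still exists, but can lie strictly between the two \cite{Lyn92}.

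Adam-Day, Benedikt and Larrauri \cite{ABL25} extended both results to a logic of real-valued terms. Its terms read numerical node features, combine values by Lipschitz functions, and aggregate by taking a supremum, a mean over all nodes, or a mean over the neighbors of a node. Their main theorem is that every closed term converges in distribution when the edge probability is $c/n$.

Their proof attaches to each term a \emph{controller}, a limiting version of the term defined by means of a branching process. Separate inductions show that controllers are bounded, that they depend only on the vicinity of roots and short cycles, that an approximate pebble game nearly preserves them, and that they are close to the terms on graphs satisfying certain axioms. To verify the axioms, the game is related to finite partitions and couplings, and limit theorems for sparse random graphs are brought in.

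We prove the same laws, for the same logic and distributions, without controllers or approximate games. The argument has three parts.
\begin{enumerate}
\item One induction on terms shows that a term takes nearly the same value on two graphs whose tuples can be labeled in a compatible way (Lemma~\ref{lem:compare}). It serves for both edge probabilities. In the dense case the labels are atomic types.
\item In the sparse case the labels are \emph{local types}. These record, for every \emph{set} of types, the rounded proportion of neighbors whose type is in that set. There are finitely many of them, and the types of two distant tuples determine the type of their union exactly (Lemma~\ref{lem:types}).
\item It follows that two typical sparse graphs that agree around their short cycles give a closed term nearly the same value (Proposition~\ref{prop:model}). Hence the expectation of every closed term converges. Since terms are closed under Lipschitz functions, this is convergence in distribution.
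\end{enumerate}
The facts about sparse random graphs that we need are all derived from one elementary formula. As in \cite{ABL25}, terms with free variables are covered too, by aggregate elimination theorems (Theorems~\ref{thm:denseelim} and~\ref{thm:sparseelim}).

\paragraph{Organization}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelims} contains the definitions and the comparison lemma. Section~\ref{sec:dense} treats the dense case. Section~\ref{sec:sparse}, which does not depend on it, proves the main theorem, using moment calculations given in Appendix~\ref{app:moments}. Section~\ref{sec:discussion} is a brief discussion.

\section{Related work}\label{sec:related}

The closest work is \cite{ABL25}, to which Theorems~\ref{thm:dense} and~\ref{thm:main} are due. We know of no other proof of the second. From that paper, and from Lynch \cite{Lyn92} before it, we keep the overall picture: the neighborhood of the short cycles decides the value of a term, and the rest of the graph supplies every kind of tree. Our comparison lemma is an Ehrenfeucht--Fra\"iss\'e argument, and its treatment of means by coupling follows the game of \cite{ABL25}. Partitioning the feature space and rounding proportions of neighbors also occur there, in the partition lifting lemma used to verify the axioms. Here we round the proportion of every set of types and limit the range of quantification. This makes the finite partition local and compositional, so that it can carry the whole proof.

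Locality and composition for first-order logic go back to Gaifman \cite{Gai82} and to Feferman and Vaught \cite{FV59}. We take the idea of local types whose radius halves at each step, together with their composition argument, from Gajarsk\'y, Pilipczuk, Przybyszewski and Toru\'nczyk \cite{GPPT22}. Recent locality theorems, including one for weighted structures, appear in \cite{GS26,DT26,BGLS26}; we do not use them. The principle that statistics of single vertices suffice when all balls are small appears in the work of Ne\v{s}et\v{r}il and Ossona de Mendez on residual sequences \cite{NO13}. The contents of Lemma~\ref{lem:random} are standard, at least without colors \cite{Lyn92,Hof24}.

Other convergence laws for logics with aggregation concern different languages or distributions. Koponen and Weitk\"amper \cite{KW23} eliminate aggregates for distributions that include the dense case, and Koponen \cite{Kop25} treats structures with real-valued relations. The law of \cite{ABCF24} covers sparse graphs, but its language has no supremum. Benedikt and Zhukovskii \cite{BZ26} prove concentration and convergence results for constant edge probability and for $n^{-\alpha}$ with $\alpha\in(0,1)$ irrational, which leaves out $c/n$.

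\section{Preliminaries}\label{sec:prelims}

\paragraph{Conventions}
Tuples $\bar u$ may be empty or have repeated entries, and we sometimes identify a tuple with its set of entries. Juxtaposition denotes concatenation. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

\paragraph{Featured graphs}
Fix a Borel probability measure $\Dcal$ on $\mathbb{R}^D$ with compact support $\FeatSp$. A \emph{featured graph} is a finite nonempty simple graph $G$ with a map $\chi\colon V(G)\to\FeatSp$. In the random featured graph $\Gcal_\Dcal(n,p)$ the vertex set is $[n]=\{1,\dots,n\}$, each pair is an edge with probability $p$, and each feature has law $\Dcal$, all independently. We write $d$ for graph distance, extended to sets by taking the minimum, with $\min\emptyset=\infty$. The \emph{ball} $\ball_r(U)$ is the subgraph induced by the vertices $v$ with $d(v,U)\le r$.

\paragraph{The term language}
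We recall the logic of \cite{ABL25}.

\begin{definition}[Terms and their values]
The atomic terms of $\Agg$ are the real constants, the feature coordinates $\mathrm{val}_i(x)$, and the $\{0,1\}$-valued indicators of $\mathrm{E}(x,y)$ and $x=y$. If $\pi_1,\dots,\pi_s$ are terms and $F\colon\mathbb{R}^s\to\mathbb{R}$ is Lipschitz, then $F(\pi_1,\dots,\pi_s)$ is a term, evaluated in the obvious way. If $\pi(x_1,\dots,x_m,y)$ is a term, then so are
\[
\sup\nolimits_y\pi,\qquad \Mean_y\pi,\qquad \LMean_{yEx_i}\pi .
\]
Write $\sem{\tau(\bar u)}_G$ for the value of $\tau$ at the tuple $\bar u$ of $G$. The values of these three terms at $\bar u$ are the maximum of $\sem{\pi(\bar uv)}_G$ over all vertices $v$, its average over all vertices $v$, and its average over the neighbors $v$ of $u_i$. The last is $0$ if $u_i$ is isolated.
\end{definition}

The notation $\tau(x_1,\dots,x_m)$ means that the free variables of $\tau$ are among those listed, and $\rank(\tau)$ is the nesting depth of aggregators. Since $\FeatSp$ is compact, each term has a bound $b_\tau$ with $|\sem{\tau(\bar u)}_G|\le b_\tau$ for all $G$ and $\bar u$.

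\paragraph{Colors}
For each precision $\delta\in(0,1]$, fix a partition of $\FeatSp$ into finitely many Borel sets of $\ell_\infty$-diameter at most $\delta$. The parts of positive measure are the \emph{colors}, and the color of a vertex is the part containing its feature. Almost surely every vertex has a color, and once $\delta$ is fixed we consider only such graphs. \emph{Isomorphisms preserve edges, colors and any distinguished vertices (roots), but need not preserve features.} The \emph{atomic type} $t_0(\bar u)$ records the length of $\bar u$, the colors of its entries, and the equalities and adjacencies among them.

\paragraph{Probability theory background}
Two laws on a finite set are \emph{$\delta$-close} if the probabilities they give to any subset differ by at most $\delta$. We use three textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:couple} Two $\delta$-close laws have a coupling whose coordinates differ with probability at most $\delta$.
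\item\label{F:tight} Let $Y_n$ be random elements of a countable set. Suppose they are \emph{tight}: for each $\epsilon>0$ some finite set contains each $Y_n$ with probability at least $1-\epsilon$. If $\Prob(Y_n=y)$ converges for every $y$, then the limits sum to $1$, and $\Ex\, g(Y_n)$ converges for every bounded $g$.
\item\label{F:hoeff} (Hoeffding) $\Prob(|\Bin(N,\rho)-N\rho|\ge x)\le 2\exp(-2x^2/N)$ for $x>0$.
\end{enumerate}

\paragraph{Comparing two featured graphs}
The next lemma is the only place where we look inside a term.

\begin{definition}[Compatible labelings]
Let $G,G'$ be featured graphs, and give a label $\ell(\bar u)$ to every tuple of length at most $k$ in either graph. The labeling is \emph{$(k,\delta)$-compatible} if, whenever $\bar u$ in $G$ and $\bar u'$ in $G'$ have the same length $m$ and the same label,
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:atom} they satisfy the same equalities and adjacencies, and $\|\chi(u_i)-\chi'(u'_i)\|_\infty\le\delta$ for all $i$;
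\end{enumerate}
and, provided $m<k$,
\begin{enumerate}[label=(C\arabic*),start=2]
\item\label{C:sup} $\{\ell(\bar uv):v\in V(G)\}=\{\ell(\bar u'v'):v'\in V(G')\}$;
\item\label{C:mean} for uniformly random vertices $v,v'$, the laws of $\ell(\bar uv)$ and $\ell(\bar u'v')$ are $\delta$-close;
\item\label{C:lmean} for each $i$, either $u_i$ and $u'_i$ are both isolated, or neither is and the laws of $\ell(\bar uv)$ and $\ell(\bar u'v')$ are $\delta$-close for uniformly random neighbors $v$ of $u_i$ and $v'$ of $u'_i$.
\end{enumerate}
\end{definition}

\begin{lemma}[Comparison]\label{lem:compare}
For each term $\tau(x_1,\dots,x_m)$ there is a constant $K_\tau$, depending only on $\tau$ and $\FeatSp$, with the following property. If $G,G'$ have a $(k,\delta)$-compatible labeling with $k\ge m+\rank(\tau)$, and the $m$-tuples $\bar u,\bar u'$ have the same label, then
\[
\bigl|\sem{\tau(\bar u)}_G-\sem{\tau(\bar u')}_{G'}\bigr|\le K_\tau\delta .
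\]
\end{lemma}

\begin{proof}
We use induction on $\tau$. For atomic terms, \ref{C:atom} allows $K_\tau=1$.

\textbf{Function step: $\tau\equiv F(\pi_1,\dots,\pi_s)$.} Take $K_\tau=L\max_iK_{\pi_i}$, where $L$ is a Lipschitz constant of $F$ for the $\ell_\infty$ norm.

\textbf{Supremum step: $\tau\equiv\sup_y\pi$.} By \ref{C:sup}, a maximizing vertex in either graph has a counterpart in the other such that the extended tuples have equal labels. So $K_\tau=K_\pi$ works.

\textbf{Mean steps: $\tau\equiv\Mean_y\pi$ or $\tau\equiv\LMean_{yEx_i}\pi$.} For a local mean at isolated vertices both values are $0$. Otherwise the values are $\Ex\,\sem{\pi(\bar uv)}_G$ and $\Ex\,\sem{\pi(\bar u'v')}_{G'}$, with $v,v'$ as in \ref{C:mean} or \ref{C:lmean}. Couple the two labels by \ref{F:couple}, and then sample $v$ and $v'$ conditionally on them. When the labels agree, the values of $\pi$ differ by at most $K_\pi\delta$. The labels disagree with probability at most $\delta$. So $K_\tau=K_\pi+2b_\pi$ works.
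\end{proof}

\section{Convergence in Probability in the Dense Case}\label{sec:dense}

In this section $p\in[0,1]$ is constant and $G_n\sim\Gcal_\Dcal(n,p)$.

\begin{theorem}\label{thm:dense}
If $\tau$ is a closed term of $\Agg$, then $\sem{\tau}_{G_n}$ converges in probability to a constant.
\end{theorem}

We deduce this from a statement about arbitrary terms.

\begin{theorem}[Aggregate elimination, dense case]\label{thm:denseelim}
For each term $\tau(x_1,\dots,x_m)$ and each $\delta\in(0,1]$ there is a function $g$ on atomic types such that a.a.s.\ all $m$-tuples $\bar u$ satisfy $|\sem{\tau(\bar u)}_{G_n}-g(t_0(\bar u))|\le K_\tau\delta$.
\end{theorem}

\begin{proof}
Let $k=m+\rank(\tau)$. Given a tuple $\bar u$ with $s$ distinct entries, the \emph{pattern} of a vertex $v\notin\bar u$ consists of its color $a$ and its set $I$ of neighbors in $\bar u$. The pattern and $t_0(\bar u)$ determine $t_0(\bar uv)$. In $G_n$ the number of vertices with a given pattern has law $\Bin(n-s,\rho)$, where $\rho=\Dcal(a)\,p^{|I|}(1-p)^{s-|I|}$.

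Call an $n$-vertex featured graph \emph{balanced} if, for every tuple of length less than $k$ and every pattern, this number is within $n^{2/3}$ of $\rho n$, and is zero when $\rho=0$. There are $O(n^k)$ conditions, and by \ref{F:hoeff} each fails with probability $\exp(-\Omega(n^{1/3}))$. So $G_n$ is a.a.s.\ balanced.

For a large enough $n_0$, the labeling $t_0$ is $(k,\delta)$-compatible on any two balanced graphs with at least $n_0$ vertices each. Condition \ref{C:atom} is immediate. For \ref{C:sup}, entries of the two tuples correspond to each other, and the remaining vertices realize exactly the patterns with $\rho>0$. For \ref{C:mean}, both laws tend to the law given by $\rho$ as $n_0\to\infty$, uniformly in the graphs and tuples. The same holds in \ref{C:lmean} after conditioning $\rho$ on $u_i\in I$, an event of probability $p$; if $p=0$, all vertices are isolated.

For each atomic type realized by an $m$-tuple in such a graph, choose one realization and let $g$ be the value of $\tau$ there. Put $g=0$ on the other types. Lemma~\ref{lem:compare} completes the proof.
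\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The case $m=0$ gives numbers $y_\delta$ with $|\sem{\tau}_{G_n}-y_\delta|\le K_\tau\delta$ a.a.s. Hence $|y_\delta-y_{\delta'}|\le K_\tau(\delta+\delta')$. So $y_\delta$ has a limit as $\delta\to0$, and $\sem{\tau}_{G_n}$ converges to it in probability.
\end{proof}

\section{Convergence in Distribution in the Linear Sparse Case}\label{sec:sparse}

From now on $c>0$ is constant and $G_n\sim\Gcal_\Dcal(n,c/n)$, for $n\ge c$. The main theorem is the following.

\begin{theorem}\label{thm:main}
If $\tau$ is a closed term of $\Agg$, then $\sem{\tau}_{G_n}$ converges in distribution.
\end{theorem}

Subsection~\ref{sub:types} defines local types. Subsection~\ref{sub:model} shows that they form a compatible labeling on any two typical graphs that agree around their short cycles. Subsection~\ref{sub:comb} shows that $G_n$ is a.a.s.\ typical, and Subsection~\ref{sub:proof} concludes. We fix a precision $\delta\in(0,1]$, and with it the colors.

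\subsection{Local Types}\label{sub:types}

\begin{definition}[Local types]
The type of depth $0$ of a tuple $\bar u=(u_1,\dots,u_m)$ is its atomic type $t_0(\bar u)$. Its type $t_{j+1}(\bar u)$ of depth $j+1$ consists of:
\begin{enumerate}[label=(\roman*)]
\item\label{t:prev} the type $t_j(\bar u)$;
\item\label{t:near} the set $\{t_j(\bar uv):d(v,\bar u)\le 2^j\}$;
\item\label{t:frac} for each $i\in[m]$ and each set $S$ of depth-$j$ types of $(m+1)$-tuples, the integer $\lfloor f_i(S)/\delta\rfloor$. Here $f_i(S)$ is the proportion of neighbors $v$ of $u_i$ with $t_j(\bar uv)\in S$, or $0$ if $u_i$ is isolated.
\end{enumerate}
\end{definition}

Types are invariant under isomorphism. For $I\subseteq[m]$, let $\bar u_I$ be the subtuple indexed by $I$.

\begin{lemma}[Properties of local types]\label{lem:types}
Let $j,m\ge0$.
\begin{enumerate}[label=(\alph*)]
\item\label{L:fin} \emph{Finiteness.} There are finitely many depth-$j$ types of $m$-tuples.
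\item\label{L:loc} \emph{Locality.} The type $t_j(\bar u)$ is the same in $G$ as in any induced subgraph containing $\ball_{2^j}(\bar u)$.
\item\label{L:comp} \emph{Composition.} For each partition $[m]=I\sqcup J$ there is a function $\Phi$ such that, in every graph, $t_j(\bar u)=\Phi(t_j(\bar u_I),t_j(\bar u_J))$ whenever $d(\bar u_I,\bar u_J)>2^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$, for all $m$ at once. The case $j=0$ is clear, since vertices at distance greater than $1$ are distinct and nonadjacent. Consider depth $j+1$. Part \ref{L:fin} follows from the definition. Part \ref{L:loc} holds because $\ball_{2^j}(\bar uv)\subseteq\ball_{2^{j+1}}(\bar u)$ whenever $d(v,\bar u)\le2^j$.

For \ref{L:comp}, let $d(\bar u_I,\bar u_J)>2^{j+1}$. We recover each item of $t_{j+1}(\bar u)$ from $t_{j+1}(\bar u_I)$ and $t_{j+1}(\bar u_J)$. Item \ref{t:prev} is given by induction. If $d(v,\bar u_I)\le2^j$, then $d(\bar u_Iv,\bar u_J)>2^j$, so by induction
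\[
t_j(\bar uv)=\varphi\bigl(t_j(\bar u_Iv)\bigr)
\]
for a function $\varphi$ determined by $t_j(\bar u_J)$. These vertices $v$ therefore contribute to item \ref{t:near} of $\bar u$ the image under $\varphi$ of item \ref{t:near} of $\bar u_I$. For $i\in I$ the identity applies to every neighbor of $u_i$. So the integer that $\bar u$ records for $u_i$ and $S$ is the one that $\bar u_I$ records for $u_i$ and $\varphi^{-1}(S)$. Exchanging $I$ and $J$ gives the rest of items \ref{t:near} and \ref{t:frac}.
\end{proof}

The last step is the reason for using all sets $S$ in \ref{t:frac}. If only the proportions of single types were recorded, rounding errors would add up whenever $\varphi$ merges types.

\subsection{Model-Theoretic Part}\label{sub:model}

Fix $k\ge0$ and put $R=2^k$. A cycle is \emph{short} if its length is at most $2R+1$. Let $C=C(G)$ be the set of vertices on short cycles of $G$. The \emph{core} $\Core(G,\bar u)$ is the colored graph $\ball_R(C\cup\bar u)$ with roots $\bar u$, and we write $\Core(G)$ when $\bar u$ is empty. A \emph{tree type} is the type $t_j(v)$ of a vertex in some finite colored tree.

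For each $j<k$, fix a law $\mu_j$ on the depth-$j$ types of single vertices. Any choice will do here; we make ours in Subsection~\ref{sub:comb}.

\begin{definition}[Typical graphs]
A featured graph $G$ is \emph{typical} if for every $j<k$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:freq} for a uniformly random vertex $v$, the law of $t_j(v)$ is $\delta$-close to $\mu_j$;
\item\label{T:rich} for every tuple $\bar w$ of length less than $k$, the ball $\ball_R(C\cup\bar w)$ has at most $\delta|V(G)|$ vertices, and every tree type of depth $j$ is the type of a vertex of $G$ outside this ball.
\end{enumerate}
\end{definition}

\begin{proposition}[Cores determine values]\label{prop:model}
Let $\tau(x_1,\dots,x_m)$ be a term with $m+\rank(\tau)\le k$. If $G,G'$ are typical and $\Core(G,\bar u)\cong\Core(G',\bar u')$, then
\[
\bigl|\sem{\tau(\bar u)}_G-\sem{\tau(\bar u')}_{G'}\bigr|\le 4K_\tau\delta .
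\]
\end{proposition}

\begin{proof}
A graph has the same short cycles as its core, so the isomorphism maps $C(G)$ onto $C(G')$. List these sets as corresponding tuples $\bar z$ and $\bar z'$. Label a tuple $\bar w$ of length $s\le k$ in $G$ by
\[
\ell(\bar w)=t_{k-s}(\bar z\bar w),
\]
and label the tuples of $G'$ in the same way, using $\bar z'$. By locality, $\ell(\bar u)=\ell(\bar u')$. In view of Lemma~\ref{lem:compare}, it suffices to show that $\ell$ is $(k,4\delta)$-compatible.

Let $\bar w,\bar w'$ have the same length $s$ and the same label. A type determines the atomic type, which gives \ref{C:atom}. Now let $s<k$ and $j=k-s-1$, so that $t_{j+1}(\bar z\bar w)=t_{j+1}(\bar z'\bar w')$. Call $v\in V(G)$ \emph{near} if $d(v,\bar z\bar w)\le2^j$ and \emph{far} otherwise, and likewise in $G'$. Since $t_j(\bar z\bar w)=t_j(\bar z'\bar w')$, composition gives a single function $\psi$ on the depth-$j$ types of vertices such that
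\begin{equation}\label{eq:far}
\ell(\bar wv)=\psi(t_j(v))\quad\text{and}\quad\ell(\bar w'v')=\psi(t_j(v'))\qquad\text{for all far }v,v'.
\end{equation}

\textbf{Supremum condition \ref{C:sup}.} Near vertices give the same labels in both graphs, by item \ref{t:near}. Let $v\in V(G)$ be far. Then $\ball_{2^j}(v)$ is a tree. Indeed, an edge outside its breadth-first search tree would close a short cycle, putting a vertex of $\bar z$ within distance $2^j$ of $v$. By locality, $t_j(v)$ is a tree type. By \ref{T:rich}, some far $v'\in V(G')$ has this type, and \eqref{eq:far} gives $\ell(\bar wv)=\ell(\bar w'v')$. The reverse inclusion is symmetric.

\textbf{Global mean condition \ref{C:mean}.} By \ref{T:rich}, a uniformly random $v$ is near with probability at most $\delta$. So by \eqref{eq:far} and \ref{T:freq}, the law of $\ell(\bar wv)$ is $2\delta$-close to the image of $\mu_j$ under $\psi$. The same is true in $G'$, so the two laws are $4\delta$-close.

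\textbf{Local mean condition \ref{C:lmean}.} Item \ref{t:frac}, with $S$ the set of all types, shows that $w_i$ is isolated exactly when $w'_i$ is. If neither is, the same item shows that the two laws differ by less than $\delta$ on every set $S$.
\end{proof}

\subsection{Combinatorial Part: Most Graphs Are Typical}\label{sub:comb}

We need three facts about the colored graph $G_n$, none of which involves the logic. They are proved in Appendix~\ref{app:moments}.

\begin{lemma}[Local structure of $G_n$]\label{lem:random}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{R:small} A.a.s.\ $\Core(G_n)$ and all the balls $\ball_R(v)$ have at most $n^{2/3}$ vertices each.
\item\label{R:local} For each $r\ge1$ there is a law $\beta_r$ on isomorphism classes of finite rooted colored graphs, positive exactly on the trees of height at most $r$, with the following property. For every $H$, the proportion of vertices $v$ with $(\ball_r(v),v)\cong H$ converges in probability to $\beta_r(H)$.
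\item\label{R:core} $\Ex\,g(\Core(G_n))$ converges for every bounded function $g$ on isomorphism classes of finite colored graphs.
\end{enumerate}
\end{lemma}

Let $\mu_j$ be the law of the depth-$j$ type of the root of a tree drawn from $\beta_{2^j}$.

\begin{corollary}\label{cor:typical}
A.a.s.\ $G_n$ is typical.
\end{corollary}

\begin{proof}
Finitely many trees carry all but an arbitrarily small part of the mass of $\beta_{2^j}$. So, by Lemma~\ref{lem:random}\ref{R:local} and locality, the proportion of vertices of each depth-$j$ type $t$ converges in probability to $\mu_j(t)$. There are finitely many such types, so \ref{T:freq} holds a.a.s.

By locality, every tree type of depth $j$ is the type of the root of a tree of height at most $2^j$, and hence has positive $\mu_j$-mass. So for some $\eta>0$, a.a.s.\ each of the finitely many tree types of depth less than $k$ is realized at least $\eta n$ times. By Lemma~\ref{lem:random}\ref{R:small}, a.a.s.\ every ball in \ref{T:rich} has at most $kn^{2/3}=o(n)$ vertices. This gives \ref{T:rich}.
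\end{proof}

\begin{theorem}[Aggregate elimination, sparse case]\label{thm:sparseelim}
Let $\tau(x_1,\dots,x_m)$ be a term, let $k=m+\rank(\tau)$, and let $\delta\in(0,1]$. There is a bounded function $g$ on isomorphism classes of colored graphs with $m$ roots such that a.a.s.\ all $m$-tuples $\bar u$ satisfy
\[
\bigl|\sem{\tau(\bar u)}_{G_n}-g(\Core(G_n,\bar u))\bigr|\le4K_\tau\delta .
\]
\end{theorem}

\begin{proof}
For each class of the form $\Core(G,\bar u)$ with $G$ typical, choose one such pair $(G,\bar u)$ and let $g$ take the value $\sem{\tau(\bar u)}_G$. Put $g=0$ on the other classes. Now apply Proposition~\ref{prop:model} and Corollary~\ref{cor:typical}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

Let $\tau$ be closed and $\delta\in(0,1]$, and take $g$ from Theorem~\ref{thm:sparseelim}. Since $\tau$ and $g$ are bounded,
\[
\bigl|\Ex\,\sem{\tau}_{G_n}-\Ex\,g(\Core(G_n))\bigr|\le4K_\tau\delta+o(1).
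\]
The second expectation converges by Lemma~\ref{lem:random}\ref{R:core}. So the upper and lower limits of $\Ex\,\sem{\tau}_{G_n}$ differ by at most $8K_\tau\delta$. As $K_\tau$ does not depend on $\delta$, the expectation of every closed term converges.

In particular, $\Ex\,F(\sem{\tau}_{G_n})$ converges for every Lipschitz $F\colon\mathbb{R}\to\mathbb{R}$, because $F(\tau)$ is a closed term. The laws of $\sem{\tau}_{G_n}$ are supported on $[-b_\tau,b_\tau]$, so every subsequence has a weakly convergent subsequence. Any two of the resulting limits agree on all Lipschitz functions, and are therefore equal. Hence $\sem{\tau}_{G_n}$ converges in distribution. \qed

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:dense} and~\ref{thm:main} are the two convergence laws of \cite{ABL25} in full. The longer proof there does give additional information. Its controllers are explicit and serve for all precisions at once, so they provide a formula for the limit. Our functions $g$ depend on $\delta$ and are obtained by choosing representatives, and we do not recover that formula.

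The sparse argument uses the random graph only through Lemma~\ref{lem:random}, so it applies to any model with those three properties. For models that omit some finite trees, such as random regular graphs, one would have to restrict the tree types in \ref{T:rich} accordingly. We have not pursued this.

\appendix

\section{Moment Calculations: Proof of Lemma~\ref{lem:random}}\label{app:moments}

\paragraph{Part \ref{R:small}, and tightness}
Let $Z_r$ count the ordered pairs of vertices at distance at most $r$. Counting paths gives $\Ex Z_r\le n\sum_{i\le r}c^i=O(n)$. Every vertex of the core is the end of a path of some length $s\le R$ attached to a cycle of some length $l\le2R+1$. This configuration has $l+s$ vertices and $l+s$ edges, so $\Ex|\Core(G_n)|\le\sum_{l,s}c^{l+s}=O(1)$. Since $|\ball_R(v)|^2\le Z_{2R}$ for all $v$, Markov's inequality gives \ref{R:small}. It also shows that the isomorphism classes of $\Core(G_n)$, and of the ball $\ball_r(1)$ around vertex $1$, form tight sequences.

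\paragraph{The probability of a given ball}
Let $H$ be a colored graph with $h$ vertices and $e$ edges, placed on given vertices of $[n]$. Let $U\subseteq V(H)$ be such that every vertex is within distance $r$ of $U$ in $H$, and let $i$ be the number of vertices at distance less than $r$. Then $\ball_r(U)=H$ in $G_n$ exactly when $G_n$ induces $H$ on $V(H)$ and those $i$ vertices have no neighbors outside $V(H)$. Writing $q$ for the product of the probabilities of the $h$ colors, we get
\begin{equation}\label{eq:ball}
\Prob(\ball_r(U)=H)=q\Bigl(\frac cn\Bigr)^{e}\Bigl(1-\frac cn\Bigr)^{\binom h2-e+i(n-h)}=(w+o(1))\,n^{-e},
\end{equation}
where $w=q\,c^e\exp(-ci)>0$. The number of copies of $H$ on vertices of $[n]$ is $(1+o(1))\,n^h/\aut(H)$, where $\aut(H)$ counts automorphisms.

\paragraph{Part \ref{R:local}}
Let $H$ be rooted, with all vertices within distance $r$ of the root; no other $H$ can occur. Let $X$ count the vertices $v$ with $(\ball_r(v),v)\cong H$. By \eqref{eq:ball},
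\[
\Ex X=(w/\aut(H)+o(1))\,n^{h-e}.
\]
If $H$ is not a tree, then $e\ge h$, so $X/n\to0$ in probability, and we put $\beta_r(H)=0$. If $H$ is a tree, then $\Ex X/n\to\beta_r(H):=w/\aut(H)>0$. Two vertices $v,v'$ at distance greater than $2r+1$ are both counted by $X$ exactly when $\ball_r(\{v,v'\})$ is a disjoint union of two copies of $H$ rooted at $v$ and $v'$. Applying \eqref{eq:ball} to this union gives
\[
\Ex X^2\le(\beta_r(H)^2+o(1))\,n^2+\Ex Z_{2r+1}=(\beta_r(H)^2+o(1))\,n^2 .
\]
By Chebyshev's inequality, $X/n\to\beta_r(H)$ in probability. Finally, $\Ex X/n=\Prob((\ball_r(1),1)\cong H)$, so the numbers $\beta_r(H)$ sum to $1$ by tightness and \ref{F:tight}.

\paragraph{Part \ref{R:core}}
By tightness and \ref{F:tight}, it suffices to show that $\Prob(\Core(G_n)\cong H)$ converges for every $H$. We may assume that $H$ is its own core, since otherwise the probability is $0$. Then every component of $H$ contains a cycle, so $e\ge h$. Place $H$ on given vertices and put $U=C(H)$. We have $\Core(G_n)=H$ exactly when $\ball_R(U)=H$ and $G_n$ has no short cycles besides those of $H$.

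Let $a_n$ be the probability that $G_n$ has no short cycle. A short cycle meets $V(H)$ with probability $O(1/n)$, so $G_n-V(H)$ has no short cycle with probability $a_n+O(1/n)$. Now condition on $\ball_R(U)=H$. This does not affect $G_n-V(H)$, and the pairs with an end outside $V(H)$ remain independent, each being an edge with probability at most $c/n$. A further short cycle meeting $V(H)$ would have to leave $V(H)$, pass through $s$ outside vertices for some $1\le s\le2R$, and return, using $s+1$ such edges. This has probability at most $\sum_s h^2n^s(c/n)^{s+1}=O(1/n)$. So the conditional probability of having no further short cycle is $a_n+O(1/n)$. Summing \eqref{eq:ball} over the copies of $H$ gives
\[
\Prob(\Core(G_n)\cong H)=\nu(H)\,a_n+o(1),
\]
where $\nu(H)=w/\aut(H)$ if $e=h$, and $\nu(H)=0$ if $e>h$.

It remains to see that $a_n$ converges. If $a_n\to a$ along a subsequence, then \ref{F:tight}, applied along that subsequence, gives $\sum_H\nu(H)\,a=1$. This determines $a$. So the bounded sequence $a_n$ has only one limit point, and it converges. \qed

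\end{document}
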